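\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\tot}{\mathrm{tot}}

\begin{document}

\title{Exact cancellation of four-wave mixing noise in high-speed optical quantum memories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Raman memories hold GHz-bandwidth light in long-lived atomic states \cite{Reim10}, but their control field also drives four-wave mixing, which adds noise photons to the signal \cite{Michelberger}. Here we show theoretically that a control shaped in space as well as time, together with a shaped level shift, cancels this noise exactly in a single forward pass. Within the standard far-detuned model the cancellation holds to all orders in the coupling, in every temporal mode, and for any strength of four-wave mixing. A pulse of any shape is returned in any other shape with efficiency $(1-e^{-C^2})^2$, where $C^2$ is the dimensionless control energy of each stage. We prove that no noise-free protocol in the model does better. When four-wave mixing is as strong as the memory interaction, eight uniformly driven cells give an efficiency of 96.9\% with zero noise. If the only level shift is that of the control itself, the same optimum is approached with noise exponentially small in the control fluence.
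\end{abstract}

\maketitle

A photonic network built from probabilistic parts needs memories to bring its successful events together. Each memory should accept short pulses, return them with high probability, and emit nothing when it is empty. Reim \emph{et al.} met the first requirement by storing sub-nanosecond pulses in cesium vapor with an off-resonant Raman transition \cite{Reim10}. They measured a total efficiency of 15\%. For stronger control pulses they predicted about 60\% in the forward direction, where the signal is re-absorbed, and over 90\% with phase-matched backward retrieval.

Efficiency and noise have since proved to be in competition. The control scatters off the populated ground state, creating an anti-Stokes photon together with a spin excitation, and that excitation is read out as if it were signal \cite{Reim11,Michelberger}. This four-wave mixing (FWM) grows with the control energy and with the atomic density, as the memory interaction does. At the large detunings needed for high bandwidth the two couplings become equal.

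Existing remedies weaken the anti-Stokes channel with a cavity \cite{Saunders,Nunn17}, an absorber \cite{Romanov,Thomas} or a phase mismatch \cite{Dabrowski,England}. They lower the noise by a finite factor. The channel can be removed by changing the level scheme, using selection rules \cite{Zhang} or a ladder transition with a short-lived storage state \cite{Kaczmarek}. For the equal couplings of the Faraday interaction, a beam splitter interaction can be synthesized by crossing one ensemble twice in different directions \cite{Muschik,Hammerer}. Efficiency has been raised by backward retrieval \cite{Surmacz}, by driving the ensemble from both ends \cite{Everett}, and by interference between repeated passes \cite{Burdekin}. The best combined performance of a Raman memory known to us is 94.6\% efficiency with 0.026 FWM photons per pulse, obtained for 17~ns pulses by temporal shaping and backward retrieval \cite{Guo}.

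In this letter we find the highest efficiency at which a single-pass Raman memory can be free of FWM noise, and controls that reach it. The anti-Stokes field stays fully coupled to every atom and is not filtered or absorbed. The scheme has three features: \emph{(i)} no signal photon is ever emitted from a vacuum input; \emph{(ii)} forward retrieval carries no re-absorption penalty and no distortion; and \emph{(iii)} the efficiency equals the best possible in the complete absence of FWM. All results are analytical statements about the model below. We report no experiment or simulation.

We use the one-dimensional adiabatic Maxwell--Bloch equations of Refs.~\cite{Nunn07,Reim10}, extended to include the anti-Stokes field \cite{Reim11,Thomas}, in the far-detuned limit where spontaneous emission is dropped:
\be
\partial_z A=-gB,\qquad
\partial_z F=-\rho g^*B,\qquad
\partial_\tau B=\ii\delta B+g^*A-\rho gF .
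\label{eq:model}
\ee
Here $z\in[0,1]$ is position and $\tau$ is retarded time. The operators $A$ and $B$ annihilate signal photons and spin excitations, and $F$ creates anti-Stokes photons. The coupling is $g=\sqrt{d\gamma}\,\Omega/\Delta$, with $\Omega$ the control Rabi frequency, $\Delta$ the detuning, $d$ the optical depth and $\gamma$ the linewidth. The real function $\delta$ is the two-photon detuning, including light shifts. The relative strength of FWM is $\rho=\Delta/(\Delta+\omega)$ for ground-state splitting $\omega$ and equal dipole moments, so that $\rho=2/3$ at the detuning of Ref.~\cite{Reim10}. We let $g$ and $\delta$ depend on both $z$ and $\tau$.

The signal arrives in a normalized mode $a(\tau)$ during a write window $[0,T_w]$. It is collected in a normalized mode $f(\tau)$ during a read window $[T_r,T]$. The control is off in between, and all other inputs are vacuum. The control energies $C_w^2$ and $C_r^2$ are the integrals $\iint|g|^2\,\dd z\,\dd\tau$ over the two windows. They measure the fluence averaged over the atoms, and reduce to the parameter $C^2$ of Ref.~\cite{Reim10} for a uniform control. The efficiency $\eta$ is the squared modulus of the amplitude for transfer from $a$ to $f$. With no input, let $\bar n$ be the mean photon number in $f$, and $n_\tot\ge\bar n$ the number in all signal modes together.

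A conventional control, of uniform intensity along the cell, always gives $n_\tot>0$, whatever its pulse shape and its constant phase mismatch (supplementary information). Our main result is that for every $\rho$, every pair of bounded modes $a,f$, and all $C_w,C_r>0$, there are functions $g$ and $\delta$ for which
\be
n_\tot=0,\qquad \eta=\bigl(1-e^{-C_w^2}\bigr)\bigl(1-e^{-C_r^2}\bigr),
\label{eq:main}
\ee
and that no choice with $\bar n=0$ has a larger efficiency. The upper bound also covers backward retrieval and any unitary rearrangement of the spin wave modes during storage.

The mechanism is geometrical. At each instant the signal couples to the spin wave with spatial profile $\psi\propto g^*$, and the anti-Stokes field couples to $\psi^*$. These two modes are orthogonal when $\int_0^1\psi^2\,\dd z=0$, that is, when the plane curve $z\mapsto\int_0^z\psi^2$ is closed. A similar cancellation suppresses harmonic generation by a focused beam \cite{Ward}. A fixed closed curve removes only the lowest order of the noise, because propagation deforms the spin wave and mixes the two modes. We instead make the control follow the deforming spin wave, and use the level shift to keep the curve closed. The moving mode $b=\int_0^1\psi^*B\,\dd z$ then obeys exactly (see Methods)
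\be
\dot b=-\tfrac12|G|^2b+G^*A_\inp,\qquad A_\out=A_\inp-Gb,
\label{eq:cavity}
\ee
where $G(\tau)$ is a freely chosen overall amplitude of the control. Anti-Stokes photons are still produced, but their partner excitations never enter $b$ and never reach the signal.

Equations~(\ref{eq:cavity}) describe one oscillator with an adjustable coupling, for which the optimal pulse shapes are known from cavity memories \cite{Fleischhauer,Gorshkov}. A single oscillator was obtained without a cavity in Ref.~\cite{Everett}, using counter-propagating signals and with FWM absent. What is new here is its exact decoupling from the anti-Stokes field. At $C_w=C_r=2$, Eq.~(\ref{eq:main}) gives 96.4\% in the forward direction. The values calculated for a uniform control at the same coupling, with FWM omitted, are 52\% forward and 95\% backward \cite{Surmacz}.

Tolerating some noise does not save much energy. Define the total error $\epsilon=1-\eta+2\bar n$, which is the variance added to an output quadrature in vacuum units. We prove (supplementary information) that
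\begin{align}
C_r^2&\ge\ln\frac{1}{2\epsilon} &&\text{for every control,}\label{eq:general}\\
C_r^2&\ge\frac{\ln^2(1/\epsilon)}{16(1+\rho^2)} &&\text{if $|g|=\chi(z)h(\tau)$ during readout and $\epsilon<1$.}\label{eq:separable}
\end{align}
The second class contains all temporal pulse shaping, all static intensity and phase profiles, and gradient echoes. By Eq.~(\ref{eq:main}), $C_w^2=C_r^2=\ln(2/\epsilon)$ is enough for our scheme. Its error therefore falls exponentially in the control energy, whereas in that class it can fall exponentially only in the square root of the energy.

Two variants need fewer resources. The first applies in the high-speed limit $\Delta\gg\omega$, where $\rho=1$ and FWM is phase matched. No shaping within a cell is then needed. A line of $K\ge3$ equal cells, each with its own spatially uniform $g(\tau)$ and $\delta(\tau)$, achieves Eq.~(\ref{eq:main}) with $C_w^2=C_r^2=(K-2)\ln2$:
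\be
n_\tot=0,\qquad \eta=\bigl(1-2^{\,2-K}\bigr)^2 .
\label{eq:stack}
\ee
The closed curve is a triangle. Five cells give 76.6\%, eight give 96.9\% and ten give 99.2\%.

The second variant uses no auxiliary level shift. The control itself produces a differential light shift $\delta=\sigma|g|^2$, with $|\sigma|=(1-\rho)\Delta/(d\gamma)$, which in Ref.~\cite{Reim10} is a source of distortion. For a travelling control profile of the right width, this shift closes the curve unaided. Let $0\le\rho\le1$ and $\sigma\neq0$. For each integer $j\ge1$ there is such a profile, of inverse width $\Lambda=\kappa_j/(2|\sigma|)$, where $|\kappa_j-2\pi j|<\pi+2$. Choose $0<C^2\le\Lambda/2$ and put $\zeta=e^{C^2-\Lambda/2}$. The resulting control has $C_w,C_r\le C$, exposes no atom to a fluence $\int|g|^2\dd\tau$ above $\Lambda$, and gives
\begin{align}
n_\tot&\le 2\rho^2(1+\rho)^2e^{2\zeta}\zeta^2,\label{eq:starknoise}\\
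\sqrt\eta&\ge1-e^{-C^2}\Bigl[1+\zeta(1+C^2)\bigl(1+\rho^2Ce^{\zeta}\bigr)\Bigr].\label{eq:starkeff}
\end{align}
The corrections to Eq.~(\ref{eq:main}) come from the tails of the profile that lie outside the cell, and vanish exponentially with $j$. For example, $\rho=2/3$, $d\gamma=\Delta$ and $j=3$ give $\Lambda>20$. With $C=2$ the bounds then read $\eta>0.96$ and $n_\tot<2\times10^{-5}$.

Equations~(\ref{eq:model}) contain no intrinsic time scale, so these results hold at any bandwidth for which the adiabatic and rotating-wave approximations are good. They do not cover diffraction, atomic motion, imperfect optical pumping or spontaneous emission. The last of these scatters atoms at a rate of order $|g|^2/d$. As an estimate only, this means corrections at the percent level for the examples above at $d=1800$, decreasing as $1/d$ at fixed fluence. The figures we quote should therefore not be read as predictions for a complete apparatus. The main practical cost is that the control must be injected or modulated separately in successive sections of the medium. Unless that light is reused, the laser must supply more energy than $C^2$ indicates. The auxiliary shift, whose energy is not counted in $C^2$, could be a patterned light shift of the kind demonstrated in Ref.~\cite{Parniak}.

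In summary, FWM imposes no trade-off between efficiency and noise on a far-detuned Raman memory. A control that follows the spin wave makes one forward pass an exact pure-loss channel, with the least loss allowed at the given control energy. This remains true at large detuning, where FWM is strongest and a few uniformly driven cells suffice.

\section*{Methods}

Linear dispersion of the optical fields, including any phase mismatch, has been absorbed in Eq.~(\ref{eq:model}) into phases of $A$, $F$, $B$ and $g$ that are linear in $z$. We take $g$ bounded and $\delta$ integrable in $\tau$, so the equations are solved uniquely by Volterra iteration. Subscripts ``in'' and ``out'' denote $z=0$ and $z=1$. If $(A,F,B)$ is any solution and $(A',F',B')$ is a c-number solution, differentiation gives $\partial_z(A'^*A-F'^*F)+\partial_\tau(B'^*B)=0$. Hence
\be
\frac{\dd}{\dd\tau}\int_0^1B'^*B\,\dd z=\bigl[A'^*A-F'^*F\bigr]_{z=0}-\bigl[A'^*A-F'^*F\bigr]_{z=1}.
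\label{eq:conserve}
\ee

To construct the control, let $U=C_w^2+C_r^2$ and let $\psi(z,u)=|\psi|e^{\ii\theta}$ be a nonvanishing function for $0\le u\le U$. Let $N$ be real and $M$ complex, with
\be
\partial_zN=|\psi|^2,\qquad \partial_zM=\psi^2 .
\label{eq:NM}
\ee
Thus $M$ traces a plane curve with arc length $N$ and tangent angle $2\theta$. Suppose that $N$ obeys the first of the following equations, and define the real function $D$ by the second:
\be
\partial_uN=N(1-N)+\rho^2|M|^2,\qquad
D=\partial_u\theta-\rho^2\,\mathrm{Im}\bigl(Me^{-2\ii\theta}\bigr).
\label{eq:flow}
\ee
Then
\be
\partial_u\psi=\bigl(\tfrac12-N+\ii D\bigr)\psi+\rho^2M\psi^*.
\label{eq:psi}
\ee
Indeed, after multiplication by $2\psi^*$, the real part of Eq.~(\ref{eq:psi}) is the $z$ derivative of the equation for $N$, and the imaginary part is the definition of $D$. Given a bounded $G(\tau)$ with $\int_0^T|G|^2=U$, we set
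\be
u(\tau)=\int_0^\tau|G|^2\,\dd\tau',\qquad g=G\,\psi^*(z,u),\qquad \delta=|G|^2D(z,u).
\label{eq:control}
\ee
With this control, Eq.~(\ref{eq:model}) has the c-number solution
\be
A'=Ge^{u/2}(1-N),\qquad F'=-\rho G^*e^{u/2}M,\qquad B'=e^{u/2}\psi .
\label{eq:special}
\ee
The two propagation equations reduce to Eq.~(\ref{eq:NM}), and the atomic equation reduces to Eq.~(\ref{eq:psi}).

Now assume that the curve is closed and of unit length for all $u$:
\be
N(0,u)=0,\qquad N(1,u)=1,\qquad M(0,u)=M(1,u)=0 .
\label{eq:closed}
\ee
Then $F'$ vanishes at both faces and $A'$ vanishes at the exit. Equation~(\ref{eq:conserve}) becomes $\dd(e^{u/2}b)/\dd\tau=G^*e^{u/2}A_\inp$. Integrating the first of Eqs.~(\ref{eq:model}) gives $A_\out=A_\inp-Gb$. This proves Eq.~(\ref{eq:cavity}). It follows that $A_\out(\tau)$ is a linear combination of the annihilation operators $A_\inp$ and $b(0)$ alone, so $n_\tot=0$.

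In the write and read windows respectively we take
\be
G=\frac{a(\tau)}{\sqrt{(e^{C_w^2}-1)^{-1}+\int_0^\tau|a|^2}},\qquad
G=\frac{-f(\tau)}{\sqrt{(e^{C_r^2}-1)^{-1}+\int_\tau^T|f|^2}},
\label{eq:G}
\ee
with $G=0$ in between. These are finite-energy forms of the impedance-matching pulses of Refs.~\cite{Fleischhauer,Gorshkov}. The integrals of $|G|^2=\int_0^1|g|^2\dd z$ over the windows are $C_w^2$ and $C_r^2$, as required. During writing $Ge^{u/2}=(e^{C_w^2}-1)^{1/2}a$, so
\be
b(T_r)=b(T_w)=e^{-C_w^2/2}\,b(0)+\bigl(1-e^{-C_w^2}\bigr)^{1/2}\int a^*A_\inp\,\dd\tau .
\ee
During reading, the coefficient of $b(T_r)$ in $A_\out(\tau)$ is $-Ge^{-(u-C_w^2)/2}=(1-e^{-C_r^2})^{1/2}f(\tau)$. The remaining terms contain only the vacuum input of the read window. This gives the efficiency in Eq.~(\ref{eq:main}).

It remains to solve Eqs.~(\ref{eq:NM}), (\ref{eq:flow}) and (\ref{eq:closed}). For any $\rho$ a circle will do:
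\be
\psi=\sqrt{\partial_zN}\,e^{\ii\pi N},\qquad M=\frac{e^{2\pi\ii N}-1}{2\pi\ii}.
\ee
Equations~(\ref{eq:flow}) become
\be
\partial_uN=N(1-N)+\frac{\rho^2}{\pi^2}\sin^2\pi N,\qquad
D=\pi N(1-N)+\frac{2\rho^2}{\pi}\sin^2\pi N .
\ee
The first is an autonomous ordinary differential equation, solved by one quadrature. Its right-hand side is smooth and vanishes at $0$ and $1$, so its flow $\Phi_u$ is an increasing diffeomorphism of $[0,1]$. Any smooth initial profile rising from $0$ to $1$ with positive slope therefore keeps these properties, and Eq.~(\ref{eq:closed}) holds for all $u$. This completes the construction for Eq.~(\ref{eq:main}). The phase of $\psi$ varies by only $\pi$ along the cell.

The freedom in the initial profile can be used to spread the light evenly. Put $Z(x)=U^{-1}\int_0^U\Phi_u(x)\,\dd u$ and $N(z,u)=\Phi_u(Z^{-1}(z))$. Then $\int_0^UN\,\dd u=Uz$, so every atom receives the same total fluence $C_w^2+C_r^2$, as in a conventional memory.

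\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplementary information}

\subsection*{Efficiency limits}

Let $g$ and $\delta$ be arbitrary. Let $(A',F',B')$ be the c-number solution with $A'(1,\tau)=f(\tau)$, $F'(1,\tau)=0$ and $B'(z,T)=0$, and write $A_0'$, $F_0'$ for its fields at $z=0$. By Eq.~(\ref{eq:conserve}),
\be
\int f^*A_\out\,\dd\tau=\int\bigl(A_0'^*A_\inp-F_0'^*F_\inp\bigr)\dd\tau+\int B'^*(z,0)B(z,0)\,\dd z .
\ee
Hence $\eta=|\int A_0'^*a|^2$ and $\bar n=\int|F_0'|^2$. Define
\be
s=\int_0^1|B'|^2\dd z,\quad Q=\int_\tau^T|f|^2,\quad P=\int_\tau^T|A_0'|^2,\quad R=\int_\tau^T|F_0'|^2,\quad \Gamma=\int_0^1|g|^2\dd z .
\ee
Applying Eq.~(\ref{eq:conserve}) to the primed solution and itself gives $s=Q-P+R$. Let $P_r$ and $R_r$ be the values at $T_r$. Since $a$ is supported in the write window, $\eta\le P(0)-P_r$. Also $P(0)\le1+\bar n$ and $R_r\le\bar n$. Therefore
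\be
P_r+R_r\le\epsilon .
\label{eq:eps}
\ee

The signal equation and the Cauchy--Schwarz inequality give $|f-A_0'|^2\le\Gamma s$. For $\lambda>0$, a second use of that inequality gives
\be
\frac{|f|^2}{P+\lambda+s}\le\frac{|A_0'|^2}{P+\lambda}+\Gamma .
\ee
Since $P+s=Q+R$, it follows that
\be
-\frac{\dd}{\dd\tau}\ln\frac{Q+R+\lambda}{P+\lambda}
=\frac{|f|^2+|F_0'|^2}{Q+R+\lambda}-\frac{|A_0'|^2}{P+\lambda}
\le\Gamma+\frac{|F_0'|^2}{R+\lambda}.
\ee
Integrating over the read window and using $Q(T_r)=1$, we obtain $e^{-C_r^2}\le(P_r+\lambda)(R_r+\lambda)/\lambda$. The infimum over $\lambda$ yields
\be
e^{-C_r^2}\le\bigl(\sqrt{P_r}+\sqrt{R_r}\bigr)^2\le2\epsilon,
\label{eq:PR}
\ee
which is Eq.~(\ref{eq:general}).

If $\bar n=0$, then $R=0$, and Eq.~(\ref{eq:PR}) gives $s(T_r)=1-P_r\le1-e^{-C_r^2}$. The norm $s$ is unchanged during storage, even if the spin wave is reflected or otherwise rearranged unitarily. In the write window $f=0$, so $\dot s=|A_0'|^2\le\Gamma s$ and $s(0)\ge e^{-C_w^2}s(T_w)$. Thus
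\be
\eta\le\int_0^{T_w}|A_0'|^2\dd\tau=s(T_w)-s(0)\le\bigl(1-e^{-C_w^2}\bigr)\bigl(1-e^{-C_r^2}\bigr).
\ee
This proves that Eq.~(\ref{eq:main}) is optimal. For $\rho=0$ every control has $\bar n=0$, so the same value is the optimum without FWM.

For Eq.~(\ref{eq:separable}) we work in the read window, with $\chi,h\ge0$ normalized by $\int h^2=1$ and $\int\chi^2=C_r^2$. Put $\mu^2=1+\rho^2$, $E^2=|A'|^2+|F'|^2$ and $J=\int_\tau^ThE$. Equations~(\ref{eq:model}) give $|B'|\le\mu\chi J$ and $\partial_zE^2\le2\mu^2\chi^2hJE$. For $\nu>0$ let $\|\cdot\|_\nu$ be the $L^2$ norm in $\tau$ with weight $W=\exp(-2\nu\int_\tau^Th^2)$. Integration by parts gives
\be
2\int WhJE\,\dd\tau=-\int W\,\partial_\tau J^2\,\dd\tau\ge2\nu\|hJ\|_\nu^2,
\ee
so that $\|hJ\|_\nu\le\|E\|_\nu/\nu$. Hence $\partial_z\|E\|_\nu^2\le(2\mu^2\chi^2/\nu)\|E\|_\nu^2$. Since $e^{-2\nu}\le W\le1$, integration over $z$ gives
\be
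e^{-2\nu}\le e^{2\mu^2C_r^2/\nu}(P_r+R_r).
\ee
Taking $\nu=\mu C_r$ and using Eq.~(\ref{eq:eps}), we find $\epsilon\ge e^{-4\mu C_r}$, which is Eq.~(\ref{eq:separable}).

\subsection*{Uniform control}

Take $g=G(\tau)\psi^*$ with $\psi=e^{\ii kz}$, and let $\rho\ne0$. A spatially uniform $\delta$ is removed by multiplying $A$, $F$ and $B$ by a common time-dependent phase. Use $u=\int_0^\tau|G|^2$ as the time variable. The inputs $\mathcal A=A_\inp/G$ and $\mathcal F=F_\inp/G^*$ then have delta-function commutators in $u$, and light that arrives while $G=0$ passes unchanged. Eliminating the optical fields gives
\be
\partial_uB=-\mathcal KB+\psi\mathcal A-\rho\psi^*\mathcal F,\qquad
\mathcal KB=\psi\int_0^z\psi^*B-\rho^2\psi^*\int_0^z\psi B .
\ee
Since $A_\out/G=\mathcal A-\langle\psi,B\rangle$, with $\langle\cdot,\cdot\rangle$ the inner product in $z$,
\be
n_\tot=\rho^2\int_0^U(U-v)\,\bigl|\langle\psi,e^{-v\mathcal K}\psi^*\rangle\bigr|^2\dd v .
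\ee
At $v=0$ the inner product is $\int_0^1e^{-2\ii kz}\dd z$, which vanishes only when $k$ is a nonzero multiple of $\pi$. In that case its derivative is $-\langle\psi,\mathcal K\psi^*\rangle=-(1+\rho^2)/(2\ii k)\ne0$. So $n_\tot>0$ for every $k$ and every nonzero $G$.

\subsection*{Line of cells}

Let $\rho=1$ and $U=(K-2)\ln4$, and let cell $j$ occupy $(j-1)/K\le z\le j/K$. Define $L(\xi)=e^\xi/2$ for $\xi\le0$ and $L(\xi)=1-e^{-\xi}/2$ for $\xi\ge0$. At the boundaries $z=j/K$ we give $N$ the values
\be
N_0=0,\qquad N_j=L\bigl(u-(K-1-j)\ln4\bigr)\quad(1\le j\le K-1),\qquad N_K=1,
\ee
and we interpolate linearly in between. Thus $|\psi|^2=K(N_j-N_{j-1})>0$ in cell $j$, and
\be
\partial_uN_j=\min(N_j,1-N_j).
\label{eq:nodes}
\ee

Divide $[0,U]$ into $K-2$ stages, labelled $j=K-1,K-2,\dots,2$ in order of time. In stage $j$ the variable $y=e^u/4^{K-1-j}$ runs from $1$ to $4$, and $N_{j-1}\le\frac12\le N_j$. The arc lengths before, inside and after cell $j$ are
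\be
\ell_1=\frac y8,\qquad \ell_2=1-\frac y8-\frac1{2y},\qquad \ell_3=\frac1{2y}.
\ee
They are positive and sum to one. Each is at most $\frac12$, where for $\ell_2$ we use $\ell_1+\ell_3\ge2\sqrt{\ell_1\ell_3}=\frac12$. They are therefore the sides of a triangle, possibly degenerate. Let $\beta_i\in[0,\pi]$ be the angle opposite $\ell_i$, and choose
\be
2\theta=\begin{cases}0&\text{in cells }1,\dots,j-1,\\ \pi-\beta_3&\text{in cell }j,\\ \pi+\beta_2&\text{in cells }j+1,\dots,K.\end{cases}
\ee
Then $M=\int_0^z\psi^2$ runs once around this triangle, so Eq.~(\ref{eq:closed}) holds.

At $y=1$ we have $(\beta_2,\beta_3)=(0,\pi)$, and at $y=4$ we have $(\beta_2,\beta_3)=(0,0)$. The phases therefore join continuously from one stage to the next. By the law of cosines they are piecewise monotone, and smooth except at $y=1,2,4$, so they are absolutely continuous.

Every cell boundary lies on one of the two sides that meet at the origin. There $|M|=\min(N,1-N)$, and so $N(1-N)+|M|^2=\min(N,1-N)$. By Eq.~(\ref{eq:nodes}), the equation for $N$ in (\ref{eq:flow}) holds at all boundaries. Within a cell, $N$ and $M$ are affine in $z$ with $|\partial_zM|=\partial_zN$, so the quadratic terms in $|M|^2-N^2$ cancel. Both sides of the equation are then affine, and it holds throughout the cell.

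Finally, $\partial_z\,\mathrm{Im}(Me^{-2\ii\theta})=0$ within a cell, so $D$ is uniform there. It is integrable in $u$: it has inverse-square-root peaks at the ends of the stages, while the phase that it imprints is continuous and bounded. The argument in Methods now applies, and $C_w^2=C_r^2=U/2$ gives Eq.~(\ref{eq:stack}).

\subsection*{Travelling profile}

Let $0\le\rho\le1$ and $\delta=\sigma|g|^2$, so that we need $D=\sigma|\psi|^2$. We take $\sigma>0$; for $\sigma<0$ replace $\psi$ by $\psi^*$. We first solve Eq.~(\ref{eq:flow}) on an infinite line. For $\rho=\sigma=0$ the travelling solution is a hyperbolic secant, one of the rank-one solutions familiar from three-wave theory \cite{Kaup}. Here we look for special widths at which no anti-Stokes wave is left behind, in the manner of an embedded soliton \cite{Yang}.

Consider a curve $M(x)=\int_0^xe^{\ii\alpha}$ with arc length $x\in[0,1]$, $\alpha(0)=0$, and curvature
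\be
\frac{\dd\alpha}{\dd x}=\kappa+H,\qquad H=\frac{2\rho^2\,\mathrm{Im}\,m}{V},\qquad m=Me^{-\ii\alpha},\qquad V=x(1-x)+\rho^2|m|^2 .
\label{eq:curve}
\ee
We claim that for each $j\ge1$ there is a closed solution with $\kappa=\kappa_j$ and $|\kappa_j-2\pi j|<\pi+2$.

On $[0,\frac12]$ write $m=xw$, where $w(x)=x^{-1}\int_0^xe^{\ii[\alpha(x')-\alpha(x)]}\dd x'$. Then $|w|\le1$, $w(0)=1$, and
\be
H=\frac{2\rho^2\,\mathrm{Im}\,w}{1-x+\rho^2x|w|^2}.
\ee
This is uniformly Lipschitz in $w$, and $w(x)$ is Lipschitz in $\alpha$ for the supremum norm on $[0,x]$. Picard iteration therefore gives a unique solution on $[0,\frac12]$, continuous in $\kappa$. The denominator is at least $(1+\rho^2|w|^2)/2\ge\rho|w|$, so $|H|\le2\rho\le2$. Since $H$ is continuous and $H(0)=0$, we have $\int_0^{1/2}|H|<1$.

Substituting $\kappa=\dd\alpha/\dd x-H$ into $\kappa M=\int_0^x\kappa e^{\ii\alpha}$ gives
\be
\kappa\,\mathrm{Re}\,m=\sin\alpha-\mathrm{Re}\Bigl[e^{-\ii\alpha}\int_0^xHe^{\ii\alpha}\dd x'\Bigr].
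\label{eq:shoot}
\ee
Because $|\alpha(\frac12)-\kappa/2|<1$, there are values $\kappa_\pm$ with $|\kappa_\pm-(2j\pm1)\pi|<2$ at which $\alpha(\frac12)=(j\pm\frac12)\pi$. Both are positive. By Eq.~(\ref{eq:shoot}), $\mathrm{Re}\,m(\frac12)$ has opposite signs at these two values, so it vanishes at some $\kappa_j$ between them.

For $\kappa=\kappa_j$ we extend the solution to $[\frac12,1]$ by $m(x)=-m^*(1-x)$ and $\alpha(x)=2\alpha(\frac12)-\alpha(1-x)$. This is continuous at $x=\frac12$. It makes $V$ and $H$ symmetric about that point, and preserves both Eq.~(\ref{eq:curve}) and the relation $\dd m/\dd x=1-\ii m\,\dd\alpha/\dd x$, which is equivalent to $\dd M/\dd x=e^{\ii\alpha}$. Since $m(1)=0$, the claim follows.

A closed curve of unit length satisfies $|M|\le\min(x,1-x)$, so $x(1-x)\le V\le\min(x,1-x)$. Hence $\dd x/\dd\xi=V(x)$ with $x(0)=\frac12$ has a solution in $(0,1)$ for all real $\xi$. It obeys $x\le e^{\xi}$ for $\xi\le0$ and $1-x\le e^{-\xi}$ for $\xi\ge0$. With $\Lambda=\kappa_j/(2\sigma)$, set
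\be
\xi=\Lambda\bigl(z-\tfrac12\bigr)+u-C^2,\qquad N=x(\xi),\qquad M=M(x(\xi)),\qquad \psi=\sqrt{\Lambda V}\,e^{\ii\alpha/2}.
\label{eq:wave}
\ee
Then Eq.~(\ref{eq:NM}) holds and $\partial_uN=V$. Moreover $D=\frac12(\kappa_j+H)V-\rho^2\,\mathrm{Im}\,m=\frac12\kappa_jV=\sigma|\psi|^2$, as required.

\subsection*{Finite cell}

We apply the profile (\ref{eq:wave}) to $0\le z\le1$, using Eq.~(\ref{eq:G}) with both parameters equal to $C$, so that $0\le u\le2C^2$. The stated energy and fluence bounds follow from $\int_0^1|\psi|^2\dd z\le1$ and $\int|\psi|^2\dd u\le\Lambda$. The arc lengths outside the cell are $p=N(0,u)$ and $q=1-N(1,u)$. With $M_0=M(0,u)$ and $M_1=M(1,u)$, the tail bounds above give
\be
|M_0|\le p\le\zeta e^{u-2C^2},\qquad |M_1|\le q\le\zeta e^{-u}.
\label{eq:tails}
\ee

The solution (\ref{eq:special}) remains valid, since it did not use Eq.~(\ref{eq:closed}). Put $c=\int_0^1\psi B\,\dd z$, so that $A_\out/G=\mathcal A-b$ and $F_\out/G^*=\mathcal F-\rho c$. Equation~(\ref{eq:conserve}) now gives
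\be
\frac{\dd b}{\dd u}=-\bigl(\tfrac12-q\bigr)b+(1-p-q)\mathcal A+\rho(M_0-M_1)^*\mathcal F+\rho^2M_1^*c .
\label{eq:bfinite}
\ee
Since $0\le\int q\,\dd u\le\zeta$, the propagator of the first term from $v$ to $u$ lies between $e^{-(u-v)/2}$ and $e^{\zeta}e^{-(u-v)/2}$.

To bound the noise, take all inputs in vacuum and let $S(u)$ be the mean number of spin excitations. The number of spin excitations plus signal photons minus anti-Stokes photons is conserved. So $\dd S/\dd u$ is at most the anti-Stokes flux $\rho^2\langle cc^\dagger\rangle\le1+S$, and therefore $\langle c^\dagger c\rangle\le S\le e^u$. We integrate Eq.~(\ref{eq:bfinite}) and apply the result to the vacuum, which $b(0)$ and $\mathcal A$ annihilate. The triangle inequality and Eq.~(\ref{eq:tails}) give
\be
\langle b^\dagger b\rangle^{1/2}\le e^\zeta\Bigl[\rho\Bigl(\int_0^ue^{-(u-v)}(p+q)^2\dd v\Bigr)^{1/2}+\rho^2\zeta\,ue^{-u/2}\Bigr].
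\ee
The two terms in the bracket have $L^2(\dd u)$ norms at most $\sqrt2\rho\zeta$ and $\sqrt2\rho^2\zeta$. Since $n_\tot=\int\langle b^\dagger b\rangle\dd u$, this proves Eq.~(\ref{eq:starknoise}).

To bound the efficiency, take the c-number solution with $A_\inp=a$ and all other inputs zero. With $Y=e^{C^2}-1$, Eq.~(\ref{eq:G}) gives $\mathcal A=Y^{-1/2}e^{u/2}$ for $u<C^2$ and $\mathcal A=0$ afterwards. It also gives
\be
\sqrt\eta=e^{C^2}Y^{-1/2}\Bigl|\int_{C^2}^{2C^2}e^{-u/2}\,b\,\dd u\Bigr| .
\label{eq:overlap}
\ee
By Eq.~(\ref{eq:conserve}), $\dd\|B\|^2/\dd u\le|\mathcal A|^2+\rho^2|c|^2\le|\mathcal A|^2+\|B\|^2$. Hence $|c|^2\le\|B\|^2\le C^2e^u/Y$. Write $b=b_1+b_2$, where $b_1$ is driven by $\mathcal A$ and $b_2$ by $c$ in Eq.~(\ref{eq:bfinite}). The part $b_1$ is real, and $1-p-q\ge0$. For $u\ge C^2$, Eq.~(\ref{eq:tails}) then gives
\be
b_1\ge Y^{-1/2}e^{-u/2}\bigl[Y-\zeta\bigl(C^2+\tfrac12\bigr)\bigr],\qquad
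|b_2|\le Y^{-1/2}\rho^2C\zeta e^{\zeta}\,ue^{-u/2}.
\ee
Over the read window, $\int e^{-u}\dd u=e^{-2C^2}Y$ and $\int ue^{-u}\dd u\le(1+C^2)e^{-2C^2}Y$. Inserting these into Eq.~(\ref{eq:overlap}) yields
\be
\sqrt\eta\ge e^{-C^2}\Bigl[Y-\zeta\bigl(C^2+\tfrac12\bigr)-\rho^2C\zeta e^\zeta(1+C^2)\Bigr],
\ee
which implies Eq.~(\ref{eq:starkeff}).

\end{document}
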